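\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,bm,geometry}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem]{mainthm}
\renewcommand{\themainthm}{\Alph{mainthm}}
\declaretheorem[name=Lemma,numberwithin=section]{lemma}
\declaretheorem[name=Proposition,sibling=lemma]{proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\ini}{in}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathsf M}
\newcommand{\one}{\mathbf 1}
\newcommand{\tE}{\widetilde E}

\title{An elementary approach to K-theoretic positivity for matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang proved that the external activity complex of a tuple of matroids is Cohen--Macaulay, and that its \(K\)-polynomial is an Euler characteristic of tautological classes. We give a short proof. A comparison of cellular chain complexes shows that the homology of each link is a direct summand of the homology of a matroid complex. This replaces the degenerations and vanishing theorems used before. The \(K\)-polynomial is obtained by integrating the fixed-point formula against the Euler characteristic. The same integral gives Wang's positivity theorem for nef twists.
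\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Let \(E=[n]\), and let \(X_E\) be the permutohedral variety. Berget--Eur--Spink--Tseng \cite{BEST} attach tautological classes \(\mathcal S_\M,\mathcal Q_\M\in K(X_E)\) to every matroid \(\M\) on \(E\). Euler characteristics built from these classes often have predictable signs. One example is the \(\omega\)-invariant, which arises from Speyer's \(f\)-vector conjecture. Berget--Fink \cite{BF} showed that it is nonnegative by attaching a Cohen--Macaulay complex to a pair of matroids. Eur--Fink--Larson \cite{EFL} gave a second proof, through vanishing theorems.

Wang \cite{Wb} extended the Berget--Fink theorem to tuples, using \cite{EFL} and the Grothendieck weights of \cite{Wa}, and also proved a positivity theorem for nef twists. We derive both results from the greedy algorithm, the fixed-point formula, and standard combinatorial topology.

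\subsection{Main results}

The three theorems below are due to Wang \cite[Section~1.2]{Wb}. They are stated there with restrictions on loops, which we will not need. We write \(\lambda_u\) for the total exterior power.

\begin{restatable}{mainthm}{thmNef}\label{thm:nef}
For every matroid \(\M\) on \(E\) and every nef line bundle \(\mathcal L\) on \(X_E\),
\[
\chi\bigl(X_E,\lambda_u(\mathcal S_\M^\vee)\lambda_{-1}(\mathcal Q_\M^\vee)\mathcal L\bigr)\in(1+u)\,\Z_{\geq0}[u].
\]
\end{restatable}

Now fix matroids \(\M_1,\dots,\M_k\) on \(E\), and put
\[
\mathcal K_{\bm\M}(V_1,\dots,V_k)=\chi\Bigl(X_E,\prod_{j=1}^k\lambda_{-V_j}(\mathcal Q_{\M_j}^\vee)\Bigr),
\qquad r(A)=\sum_{j=1}^k\rk_{\M_j}(A).
\]
Let \(\rho(E)\) be the minimum of \(\sum_a(r(A_a)-1)\) over the partitions of \(E\) into nonempty sets \(A_a\). Set \(d=n+\rho(E)\) and \(c=kn-d\).

\begin{mainthm}\label{thm:signs}
In \(\mathcal K_{\bm\M}(1-U_1,\dots,1-U_k)\), the coefficient of each monomial of total degree \(s\) is zero or has sign \((-1)^{s-c}\).
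\end{mainthm}

These signs come from a simplicial complex on \(\tE=[k]\times E\). For \(x\in\R^E\), let \(\ini_x\M\) be the matroid formed by the bases of \(\M\) of largest \(x\)-weight. Given \(\bm w=(w_1,\dots,w_k)\in(\R^E)^k\), set
\[
F(x)=\{(j,i)\in\tE: i\text{ is not a loop of }\ini_{x-w_j}\M_j\}.
\]
The \emph{external activity complex} \(\Delta=\Delta_{\bm w}(\bm\M)\) consists of all subsets of the sets \(F(x)\), \(x\in\R^E\). Its \(\Z^k\)-graded \(K\)-polynomial is
\[
\mathcal K(\Delta;V_1,\dots,V_k)=\sum_{G\in\Delta}\ \prod_{(j,i)\in G}V_j\prod_{(j,i)\in\tE\setminus G}(1-V_j).
\]
The main theorem is the following. Genericity is defined in Section~\ref{sec:generic}, where we check that it holds for every \(\bm w\) allowed in \cite{Wb}.

\begin{restatable}{mainthm}{thmMain}\label{thm:main}
Suppose that \(\bm w\) is generic.
\begin{enumerate}
\item The polynomials \(\mathcal K(\Delta;V_1,\dots,V_k)\) and \(\mathcal K_{\bm\M}(V_1,\dots,V_k)\) are equal. They do not depend on \(\bm w\), and they are valuative in each \(\M_j\).
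\item The complex \(\Delta\) has dimension \(n+\rho(E)-1\) and is Cohen--Macaulay over every field \(\Bbbk\).
\end{enumerate}
\end{restatable}

\subsection{The method and a prototype}\label{sec:method}

The \emph{degree} of \(G\subseteq\tE\) is the vector \(\deg G\in\Z_{\geq0}^E\) whose \(i\)-th entry is \(\#\{j:(j,i)\in G\}\). Write \(e_A=\sum_{i\in A}e_i\), and set
\[
T=\{\deg G:G\in\Delta\},\qquad K_b=\{A\subseteq E:b+e_A\in T\}\quad(b\in T).
\]
Our main step is the isomorphism
\begin{equation}\label{eq:key}
\bigoplus_{G\in\Delta,\ \deg G=b}\widetilde H_*(\link_\Delta G)\ \cong\ \widetilde H_*(K_b).
\end{equation}
Up to a shift, both sides are computed by the cells of \(\R^E\) on which \(\deg F(x)=b\). The set \(T\) is a polymatroid, so \(K_b\) is a matroid complex, and Reisner's criterion can be read off.

For example, take \(\M_1=\M_2=\mathsf U_{1,2}\), \(w_1=(0,0)\) and \(w_2=(1,0)\), and write \(ji\) for \((j,i)\). The facets of \(\Delta\) are \(\{11,12,22\}\) and \(\{11,21,22\}\), of degrees \((1,2)\) and \((2,1)\). Hence \(K_{(1,1)}\) consists of two points. There are three faces of degree \((1,1)\). The link of \(\{11,22\}\) consists of two points, and the other two links are single points.

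\subsection{Comparison with earlier methods}

Wang's proof of Theorem~\ref{thm:main}(2) reduces to loopless matroids and identifies \(\operatorname{MultiProj}\Bbbk[\Delta]\) with a projection of a tropical initial degeneration. It obtains Cohen--Macaulayness of this scheme from \cite{EFL} and its dimension from a formula of Eur--Larson \cite{EL}. A separate retraction handles the links that the scheme does not see. We replace all of these steps by Section~\ref{sec:cm}. The arguments of \cite{BF,EFL} also end in a comparison with a matroid complex, but they reach it by algebraic degeneration.

The closest precedent for \eqref{eq:key} is the comparison of fine and coarse types of tropical hyperplane arrangements by Dochtermann--Joswig--Sanyal \cite{DJS}; see also \cite{BY,ADS}. These papers concern matroids of rank one. The tropical convexity of the sets \(Y_G\) below, and the description of links as nerves, are taken from \cite{Wb}. What we add is that the coarser sets \(\{x:\deg F(x)\geq b\}\) are tropically convex for arbitrary matroids, and that this suffices for the theorem.

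For Theorems~\ref{thm:nef} and~\ref{thm:main}(1) we follow Wang's plan: apply a product rule, then count contractible sets. Here the saving lies in the ingredients. The product rule is proved in \cite{Wa,Wb} by degenerating a diagonal. We get the case we need from a telescoping sum and an integration along lines. All the convexity statements follow from one observation, Lemma~\ref{lem:mono}. No result of \cite{Wa,Wb,BF,EFL,EL} is assumed.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} states the standard facts that we use, and Section~\ref{sec:product} proves the product rule. Theorem~\ref{thm:nef} is proved in Section~\ref{sec:nef}. Section~\ref{sec:tuples} reduces Theorem~\ref{thm:signs} to Theorem~\ref{thm:main} and computes the \(K\)-polynomial. Section~\ref{sec:cm} proves Cohen--Macaulayness, independently of Sections~\ref{sec:product} and~\ref{sec:nef}.

\section{Preliminaries}\label{sec:prelim}

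For \(x,y\in\R^E\), write \(x(A)=\sum_{i\in A}x_i\), and let \(x\wedge y\) be the coordinatewise minimum. Vectors are compared coordinatewise. The \emph{level sets} of \(x\) are the nonempty fibers of \(i\mapsto x_i\). A set is \emph{polyhedral} if it is a finite union of closed convex polyhedra.

\subsection{Initial matroids}

The greedy algorithm splits \(\ini_x\M\) along the level sets of \(x\) (see \cite{AK}):
\begin{equation}\label{eq:initial}
\ini_x\M=\bigoplus_s\ \bigl(\M|\{l:x_l\geq s\}\bigr)/\{l:x_l>s\}.
\end{equation}
The set of \(x\) for which a given \(J\subseteq E\) is independent in \(\ini_x\M\) is polyhedral. Indeed, it is the union, over the bases \(B\supseteq J\), of the cones on which \(B\) has largest weight.

\begin{lemma}\label{lem:mono}
Suppose that \(x_i\leq y_i\). If \(J\subseteq E\) does not span \(i\) in \(\ini_x\M\), then it does not span \(i\) in \(\ini_{x\wedge y}\M\).
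\end{lemma}

\begin{proof}
By \eqref{eq:initial}, \(J\) spans \(i\) in \(\ini_x\M\) exactly when \(\{l:x_l>x_i\}\cup\{l\in J:x_l\geq x_i\}\) spans \(i\) in \(\M\). Passing from \(x\) to \(x\wedge y\) fixes the \(i\)-th coordinate and raises no other, so this set can only shrink.
\end{proof}

\subsection{Genericity}\label{sec:generic}

For \(x\in\R^E\), define a bipartite graph \(\Gamma(x)\) with edge set \(\tE\). Its vertices are the elements of \(E\) and the pairs \((j,L)\), where \(L\) is a level set of \(x-w_j\). The edge \((j,i)\) joins \(i\) to the pair \((j,L)\) with \(i\in L\). We call \(\bm w\) \emph{generic} if every \(\Gamma(x)\) is a forest. A cycle forces the alternating sum of the \(w_{j,i}\) along it to vanish, so \(\bm w\) is generic outside finitely many hyperplanes.

To compare with \cite{Wb}, suppose that \(x-w_j\) has \(\ell_j\) level sets and that \(\Gamma(x)\) has \(\gamma\) components. In \(\R^E/\R e_E\), the cell containing \(x\) in the common refinement of the translated braid fans has dimension \(\gamma-1\). Wang requires this dimension to be \(\sum_j(\ell_j-1)-(k-1)(n-1)\). Then \(\gamma=n+\sum_j\ell_j-kn\) is the number of vertices minus the number of edges, so \(\Gamma(x)\) is a forest.

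\subsection{Tropical convexity and the Euler integral}

A function on \(\R^E\) is \emph{constructible} if it is a linear combination of indicator functions of closed convex polyhedra. This includes every function that is constant on the faces of a finite hyperplane arrangement. There is a unique linear functional \(\int\cdot\,d\chi\) on constructible functions that takes the value \(1\) on each nonempty closed convex polyhedron, bounded or not \cite[Section~I.7]{Bar}. It can be computed by integrating first along the lines parallel to a given vector and then over the quotient. This holds because the projection of a polyhedron is a polyhedron.

A subset of \(\R^E\) is \emph{tropically convex} if it is stable under \(\wedge\) and under translation by \(\R e_E\). The next lemma is a variant of \cite[Theorem~2]{DS}.

\begin{lemma}\label{lem:contract}
Let \(Z\) be polyhedral and tropically convex. For every cube \(Q=[-R,R]^E\), the set \(Z\cap Q\) is empty or contractible. If \(Z\neq\varnothing\), then \(\int\one_Z\,d\chi=1\).
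\end{lemma}

\begin{proof}
If \(Z\cap Q\) is nonempty, it has a least element \(x_0\), since it is compact and stable under \(\wedge\). The maps \(x\mapsto x\wedge(x_0+se_E)\), with \(s\) running from \(2R\) to \(0\), contract it to \(x_0\).

Now write \(Z\) as a finite union of polyhedra, and let \(Q\) meet all of their nonempty intersections. By inclusion--exclusion, \(\int\one_Z\,d\chi\) is the topological Euler characteristic of \(Z\cap Q\).
\end{proof}

\subsection{Fixed-point formulas}\label{sec:fixed}

The torus-fixed points of \(X_E\) are indexed by the total orders \(\sigma=(\sigma_1\succ\dots\succ\sigma_n)\) of \(E\). We consider functions \(f\) of \(\sigma\) whose values are rational functions in \(t_1,\dots,t_n\) and our other indeterminates. Set
\[
p_{il}=\frac{t_i}{t_i-t_l},\qquad
\kappa_\sigma=\prod_{a=1}^{n-1}p_{\sigma_a\sigma_{a+1}},\qquad
\langle f\rangle=\sum_\sigma\kappa_\sigma f(\sigma).
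\]
We use the following standard facts; see \cite[Sections~2, 3 and~10]{BEST}.

\begin{enumerate}
\item[(a)] (Localization.) If an equivariant \(K\)-class \(\xi\) restricts to \(f(\sigma)\) at each \(\sigma\), then \(\langle f\rangle\) is a Laurent polynomial whose value at \(t_1=\dots=t_n=1\) is \(\chi(X_E,\xi)\).

\item[(b)] (Definition of the tautological classes.) Let \(B_\sigma(\M)\) be the basis that the greedy algorithm selects from \(\sigma_1,\sigma_2,\dots\). Then \(\lambda_u(\mathcal S_\M^\vee)\lambda_v(\mathcal Q_\M^\vee)\) restricts at \(\sigma\) to
\[
f_\M^{u,v}(\sigma)=\prod_{i\in B_\sigma(\M)}(1+ut_i)\prod_{i\notin B_\sigma(\M)}(1+vt_i).
\]

\item[(c)] (Nef line bundles; used only for Theorem~\ref{thm:nef}.) Let \(P\subseteq\R^E\) be a lattice polytope whose edges are parallel to vectors \(e_i-e_l\). Put \(f_P(\sigma)=t^{m_\sigma}\), where \(m_\sigma\) is the vertex of \(P\) that maximizes the linear forms \(y\) with \(y_{\sigma_1}>\dots>y_{\sigma_n}\). Every nef line bundle has a linearization with restrictions \(f_P\) for some such \(P\). For every such \(P\), Brion's formula \cite[Section~13.2]{CLS} gives \(\langle f_P\rangle=\sum_{m\in P\cap\Z^E}t^m\).
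\end{enumerate}

\subsection{Simplicial complexes}

Homology has coefficients in \(\Bbbk\). The empty space and the complex \(\{\varnothing\}\) have \(\widetilde H_{-1}=\Bbbk\). We use three classical results.

\begin{itemize}
\item (Nerve theorem \cite[Theorem~10.6]{Bj95}.) Suppose that a finite polytopal complex is the union of finitely many subcomplexes, and that each intersection of one or more of them is empty or contractible. Then it is homotopy equivalent to the nerve of this cover.
\item (Matroid complexes \cite{Bj92}.) The complex of independent sets of a matroid of rank \(s\) has no reduced homology outside degree \(s-1\).
\item (Reisner's criterion \cite{Rei}.) A complex is Cohen--Macaulay over \(\Bbbk\) exactly when the link of each face, including \(\varnothing\), has no reduced homology below its dimension.
\end{itemize}

\section{The product rule}\label{sec:product}

\subsection{Inserting an element}

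The second part of the next lemma is a multiplicative form of a special case of Greene's identity \cite{Gre}.

\begin{lemma}\label{lem:insert}\leavevmode
\begin{enumerate}
\item Let \(i\neq l\), and let \(\tau\) be an order of \(E\setminus i\). The sum of \(\kappa_\sigma\) over the extensions \(\sigma\) of \(\tau\) is \(\kappa_\tau\). The extensions with \(i\succ l\) contribute \(p_{il}\kappa_\tau\), and the others contribute \(p_{li}\kappa_\tau\).
\item Let \(D\) be a forest on \(E\) with oriented edges, and let \(\one_D\) be the indicator of the orders in which \(i\succ l\) for every arc \(i\to l\). Then \(\langle\one_D\rangle=\prod_{i\to l}p_{il}\).
\end{enumerate}
\end{lemma}

\begin{proof}
Placing \(i\) first multiplies \(\kappa_\tau\) by \(p_{i\tau_1}\). Placing it between consecutive elements \(a\succ a'\) multiplies \(\kappa_\tau\) by
\[
p_{ai}p_{ia'}/p_{aa'}=p_{ia'}-p_{ia}.
\]
Placing it last multiplies \(\kappa_\tau\) by \(1-p_{i\tau_{n-1}}\). These factors telescope, and \(1-p_{il}=p_{li}\), which gives (1). For (2), apply (1) to a vertex \(i\) of degree at most one and use induction on \(n\).
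\end{proof}

\subsection{Integrating along lines}

Let \(x\circ\sigma\) be the order that sorts \(E\) by decreasing \(x_i\) and breaks ties by \(\sigma\). The \emph{weight} of \(f\) is the constructible function
\[
g_f(x)=\sum_\sigma\kappa_\sigma f(x\circ\sigma).
\]
The following is Wang's product rule at the zero cone, written as an integral.

\begin{proposition}\label{prop:product}
For generic \(\bm w\) and arbitrary functions \(f_1,\dots,f_k\) of \(\sigma\),
\[
\langle f_1\cdots f_k\rangle=\int\prod_{j=1}^kg_{f_j}(x-w_j)\,d\chi(x).
\]
\end{proposition}

\begin{proof}
Put \(\Phi_\sigma(x)=\prod_jf_j((x-w_j)\circ\sigma)\). It suffices to prove
\[
\prod_jg_{f_j}(x-w_j)=\sum_\sigma\kappa_\sigma\Phi_\sigma(x)
\qquad\text{and}\qquad
\int\Phi_\sigma\,d\chi=\prod_jf_j(\sigma).
\]

Fix \(x\). The first identity reads \(\prod_j\langle\varphi_j\rangle=\langle\prod_j\varphi_j\rangle\), where \(\varphi_j(\sigma)=f_j((x-w_j)\circ\sigma)\). The function \(\varphi_j\) depends only on the orders that \(\sigma\) induces on the level sets of \(x-w_j\). By multilinearity we may take \(\varphi_j=\one_{D_j}\), where \(D_j\) consists of one directed path through each level set. The union of the \(D_j\), as a multigraph, arises from \(\Gamma(x)\) by replacing the star at each \((j,L)\) by a path through \(L\). It is therefore a forest. By Lemma~\ref{lem:insert}(2), both sides equal the product of the \(p_{il}\) over its arcs.

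Now fix \(\sigma\), and choose \(y\neq0\) with \(y_{\sigma_1}>\dots>y_{\sigma_n}\). For any \(x\), the order \(x\circ\sigma\) sorts the coordinates of \(x+\epsilon y\) for small \(\epsilon>0\). Hence \(s\mapsto\Phi_\sigma(x+sy)\) is a right-continuous step function, equal to \(\prod_jf_j(\sigma)\) for large \(s\). It differs from this constant by a combination of the functions \(\one_{(-\infty,a)}=\one_\R-\one_{[a,\infty)}\), each of which has integral \(0\). So \(\Phi_\sigma\) has integral \(\prod_jf_j(\sigma)\) on every line parallel to \(y\), and the second identity follows.
\end{proof}

\subsection{Tautological weights}

The next formula is due to Fink--Speyer \cite{FS}. We prove it by deletion and contraction, in the manner of \cite[Section~4]{BEST}.

\begin{lemma}\label{lem:tutte}
The weight of \(f_\M^{u,v}\) at \(x\) is
\[
\sum_{A\subseteq E}u^{\rk A}\,v^{|A|-\rk A}\prod_{i\in A}t_i,
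\]
where ranks are taken in \(\ini_x\M\).
\end{lemma}

\begin{proof}
By \eqref{eq:initial}, \(B_{x\circ\sigma}(\M)=B_\sigma(\ini_x\M)\). So we may assume \(x=0\) and compute \(\langle f_\M\rangle\), omitting the superscripts. The case \(n=1\) is clear. Let \(n\geq2\) and \(i\in E\). If \(i\) is a loop or a coloop, deleting it divides both sides by \(1+vt_i\) or \(1+ut_i\), respectively, by Lemma~\ref{lem:insert}(1).

Otherwise fix an order \(\tau\) of \(E\setminus i\), and let \(l\) be the last element of the shortest initial segment of \(\tau\) that spans \(i\). Comparing the ranks of initial segments gives \(B_\tau(\M\setminus i)=B\sqcup l\), where \(B=B_\tau(\M/i)\). For an extension \(\sigma\) of \(\tau\), the basis \(B_\sigma(\M)\) is \(B\sqcup i\) if \(i\succ l\), and \(B\sqcup l\) otherwise. We have
\[
p_{il}(1+ut_i)(1+vt_l)+p_{li}(1+ut_l)(1+vt_i)=(1+ut_l)+ut_i(1+vt_l).
\]
Lemma~\ref{lem:insert}(1) therefore gives \(\langle f_\M\rangle=\langle f_{\M\setminus i}\rangle+ut_i\langle f_{\M/i}\rangle\). The sum over \(A\) satisfies the same recursion.
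\end{proof}

\section{Positivity under nef twists}\label{sec:nef}

\thmNef*

\begin{proof}
For \(I\subseteq E\), put \(I_{<i}=I\cap[i-1]\). Call \(I\) an \emph{nbc set} of a matroid if \(I_{<i}\) does not span \(i\) for any \(i\in E\). Equivalently, every \(I_{<i}\cup i\) is independent. Whitney's identity states that
\[
\sum_{A\subseteq E}u^{\rk A}(-1)^{|A|-\rk A}=\sum_{I\text{ nbc}}u^{|I|}.
\]
Indeed, the sets \(A\) that are not nbc cancel in pairs, by adding or removing the largest \(i\) spanned by \(A_{<i}\).

Let \(W_I\) be the set of \(x\) for which \(I\) is an nbc set of \(\ini_x\M\). It is polyhedral. It is also tropically convex: given \(x,y\in W_I\) and \(i\in E\), apply Lemma~\ref{lem:mono} with \(J=I_{<i}\) to whichever point has the smaller \(i\)-th coordinate. By Lemma~\ref{lem:tutte}, the weight of \(f_\M^{u,-1}\) at \(t=1\) is \(\sum_Iu^{|I|}\one_{W_I}\).

Choose \(P\) for \(\mathcal L\) as in Section~\ref{sec:fixed}(c). For \(m\in P\cap\Z^E\), let \(N_m\) be the cone of linear forms whose maximum on \(P\) is attained at \(m\). The tangent cone of \(P\) at \(m\) is generated by edge directions. So \(N_m\) is defined by inequalities \(x_i\leq x_l\) and is tropically convex. If \(P_x\) is the face of \(P\) maximizing \(x\), then \(f_P(x\circ\sigma)=f_{P_x}(\sigma)\). By Brion's formula, the weight of \(f_P\) is \(\sum_mt^m\one_{N_m}\).

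Apply Proposition~\ref{prop:product} with a generic pair \((w_1,w_2)\), set \(t=1\), and use Lemma~\ref{lem:contract}. The Euler characteristic equals
\[
\sum_{I\subseteq E}u^{|I|}\,\#\{m\in P\cap\Z^E:(W_I+w_1)\cap(N_m+w_2)\neq\varnothing\}.
\]
The set \(W_I\) depends only on \(I\setminus\{n\}\). So this is \(1+u\) times the sum over \(I\subseteq[n-1]\).
\end{proof}

\section{Tuples of matroids}\label{sec:tuples}

\thmMain*

\subsection{The signs}

\begin{lemma}\label{lem:signs}
Theorem~\ref{thm:signs} follows from Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
We use the standard argument, as in \cite{BF,Wb}. Expanding the definition gives
\[
\mathcal K(\Delta;1-U_1,\dots,1-U_k)=\sum_{G\in\Delta}\Bigl(\sum_{H\in\link_\Delta G}(-1)^{|H|}\Bigr)\prod_{(j,i)\notin G}U_j.
\]
By Reisner's criterion, the inner sum is \((-1)^{d-|G|}\dim\widetilde H_{d-|G|-1}(\link_\Delta G)\). The monomial has degree \(s=kn-|G|\), and \(s-c=d-|G|\).
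\end{proof}

\subsection{Two families of tropically convex sets}

For \(G\subseteq\tE\) and \(b\in\Z_{\geq0}^E\), set
\[
Y_G=\{x:F(x)\supseteq G\},\qquad Z_b=\{x:\deg F(x)\geq b\}=\bigcup_{\deg G=b}Y_G.
\]
Thus \(Y_G\neq\varnothing\) exactly when \(G\in\Delta\), and \(Z_b\neq\varnothing\) exactly when \(b\in T\).

\begin{lemma}\label{lem:YZ}
The sets \(Y_G\) and \(Z_b\) are polyhedral and tropically convex.
\end{lemma}

\begin{proof}
They are polyhedral by the observation following \eqref{eq:initial}, and \(F\) is invariant under translation by \(\R e_E\). Let \(x,y\in\R^E\) and \(i\in E\), say with \(x_i\leq y_i\). Apply Lemma~\ref{lem:mono} to \(x-w_j\) and \(y-w_j\), with \(J=\varnothing\). It shows that every \((j,i)\in F(x)\) lies in \(F(x\wedge y)\). So, within each block \([k]\times\{i\}\), the set \(F(x\wedge y)\) contains \(F(x)\) or \(F(y)\). Both defining conditions are imposed one block at a time, so both pass to \(x\wedge y\).
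\end{proof}

\subsection{The \texorpdfstring{\(K\)}{K}-polynomial}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Put \(f_j=f_{\M_j}^{0,-V_j}\) and \(z_{(j,i)}=V_jt_i\). When \(u=0\), only sets of loops contribute in Lemma~\ref{lem:tutte}. Hence
\[
\prod_jg_{f_j}(x-w_j)=\prod_{\alpha\notin F(x)}(1-z_\alpha)
=\sum_{G\subseteq\tE}\one_{Y_G}(x)\prod_{\alpha\in G}z_\alpha\prod_{\alpha\notin G}(1-z_\alpha).
\]
Integrating, with Proposition~\ref{prop:product} on the left and Lemmas~\ref{lem:contract} and~\ref{lem:YZ} on the right, gives
\[
\langle f_1\cdots f_k\rangle=\sum_{G\in\Delta}\ \prod_{\alpha\in G}z_\alpha\prod_{\alpha\notin G}(1-z_\alpha).
\]
At \(t=1\) this is the claimed identity. The left side does not involve \(\bm w\).

As a function of \(\M_j\), the left side is a linear combination of the indicators of the conditions \(B_\sigma(\M_j)=B\). For valuativity, it suffices to show that these depend linearly on \(\one_{P(\M_j)}\), where \(P(\M_j)\) is the base polytope. Take \(y_{\sigma_a}=2^{-a}\), so that distinct subsets of \(E\) have distinct \(y\)-weights. The Euler integral of \(\one_{P(\M_j)}\) over the half-space \(\{m:y\cdot m\geq s\}\) is the indicator of \(y(B_\sigma(\M_j))\geq s\). Each required indicator is a difference of two such integrals.
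\end{proof}

\section{The Cohen--Macaulay property}\label{sec:cm}

Recall \(T\) and \(K_b\) from Section~\ref{sec:method}. We first compare links with the complexes \(K_b\), and then identify \(T\).

\begin{proposition}\label{prop:links}
For every \(b\in T\), the isomorphism \eqref{eq:key} holds.
\end{proposition}

\begin{proof}
Choose a cube \(Q=[-R,R]^E\) that meets every nonempty \(Y_G\). In this proof, replace all the sets \(Y_G\) and \(Z_{b'}\) by their intersections with \(Q\). The nonempty ones are then contractible, by Lemmas~\ref{lem:contract} and~\ref{lem:YZ}. Subdivide \(Q\) by the hyperplanes \(x_i-w_{j,i}=x_l-w_{j,l}\), \(i\neq l\). Then \(F\) is constant on each open cell, so the closed sets \(Y_G\) and \(Z_{b'}\) are subcomplexes. For \(G\in\Delta\), set
\[
Y_G^+=\bigcup_{\alpha\in\tE\setminus G}Y_{G\cup\alpha},\qquad Z_b^+=\bigcup_{i\in E}Z_{b+e_i}.
\]
The intersections in these two covers are the sets \(Y_{G\cup H}\) and \(Z_{b+e_A}\), so their nerves are \(\link_\Delta G\) and \(K_b\). The nerve theorem and the exact sequence of a pair give
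\[
H_{*+1}(Y_G,Y_G^+)\cong\widetilde H_*(\link_\Delta G),\qquad H_{*+1}(Z_b,Z_b^+)\cong\widetilde H_*(K_b).
\]

Inclusions of pairs induce a map of cellular chain complexes
\[
\bigoplus_{G\in\Delta,\ \deg G=b}C_*(Y_G,Y_G^+)\longrightarrow C_*(Z_b,Z_b^+).
\]
The summand indexed by \(G\) has as a basis the cells on which \(F=G\). The target has as a basis the cells on which \(\deg F=b\). So the map is an isomorphism.
\end{proof}

Put \(h(A)=r(A)+|A|-1\). Then \(d\) is the minimum of \(\sum_ah(A_a)\) over the partitions of \(E\). For matroids of rank one, the next statement is close to Postnikov's description of degree vectors in fine mixed subdivisions \cite{Pos}.

\begin{proposition}\label{prop:T}
If \(\bm w\) is generic, then
\[
T=\{b\in\Z_{\geq0}^E:b(A)\leq h(A)\text{ for all nonempty }A\subseteq E\}.
\]
\end{proposition}

\begin{proof}
Fix \(x\) and a nonempty \(A\), and consider the edges \((j,i)\in F(x)\) of \(\Gamma(x)\) with \(i\in A\). Nonloops chosen from distinct summands of \eqref{eq:initial} form an independent set. So, for each \(j\), these edges meet at most \(\rk_{\M_j}(A)\) vertices \((j,L)\). They thus form a forest on at most \(|A|+r(A)\) vertices, and there are at most \(h(A)\) of them. This proves one inclusion.

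Conversely, let \(b\) satisfy the inequalities, and put \(q_i=b_i-1+1/n\). Then \(q(A)\leq r(A)\) for every \(A\subseteq E\). Consider
\[
\psi(x)=\sum_{j=1}^k\ \max_{B\text{ a basis of }\M_j}(x-w_j)(B)\ -\ q\cdot x.
\]
For \(x\geq0\), write \(A_s=\{i:x_i>s\}\). The greedy algorithm gives
\[
\sum_{j=1}^k\ \max_{B\text{ a basis of }\M_j}x(B)=\int_0^\infty r(A_s)\,ds\geq\int_0^\infty q(A_s)\,ds=q\cdot x.
\]
Hence \(\psi\) is bounded below on \(\R_{\geq0}^E\). Being a maximum of finitely many affine functions, it attains its minimum there, say at \(x\). Its right derivative at \(x\) in the direction \(e_i\) is \((\deg F(x))_i-q_i\), which must be nonnegative. Since \(q_i>b_i-1\), we get \(\deg F(x)\geq b\). Thus \(b\in T\).
\end{proof}

The last lemma is standard for polymatroids; the uncrossing argument goes back to Edmonds \cite{Edm}.

\begin{lemma}\label{lem:Kb}
If \(\bm w\) is generic and \(b\in T\), then \(K_b\) has no reduced homology outside degree \(d-b(E)-1\).
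\end{lemma}

\begin{proof}
Let \(a\in T\). By Proposition~\ref{prop:T}, \(a(E)\leq d\). Call a nonempty set \(A\) \emph{tight} if \(a(A)=h(A)\). Then \(a+e_i\in T\) exactly when \(i\) lies in no tight set. Since \(h\) is submodular, two tight sets that meet have a tight union. So the maximal tight sets are disjoint, and two properties follow.
\begin{enumerate}
\item[(i)] If \(a(E)<d\), then \(a+e_i\in T\) for some \(i\). Otherwise the maximal tight sets would partition \(E\), giving \(a(E)\geq d\).
\item[(ii)] If \(a'\in T\) and \(a'(E)>a(E)\), then \(a+e_l\in T\) for some \(l\) with \(a'_l>a_l\). This holds because \(a'(A)\leq a(A)\) for each maximal tight set \(A\).
\end{enumerate}

By (ii), \(K_b\) is the complex of independent sets of a matroid. Its rank is at most \(d-b(E)\), and we are done if equality holds. Otherwise take a basis \(A\). By (i), \(a'=b+e_A+e_i\in T\) for some \(i\). Let \(A'\) be any basis, and apply (ii) to \(a=b+e_{A'}\) and \(a'\). The resulting \(l\) lies in \(A'\), since \(A'\) is maximal. Then \(a'_l>b_l+1\), which forces \(l=i\). Thus every basis contains \(i\), and \(K_b\) is a cone.
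\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Proposition~\ref{prop:links} and Lemma~\ref{lem:Kb}, the link of a face \(G\) has no reduced homology outside degree \(d-|G|-1\). The link of a facet has homology in degree \(-1\), so every facet has \(d\) elements. Hence \(\dim\Delta=d-1\) and \(\dim\link_\Delta G=d-|G|-1\) for every face \(G\). Reisner's criterion now applies.
\end{proof}

By Lemma~\ref{lem:signs}, this also completes the proof of Theorem~\ref{thm:signs}.

\end{document}
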